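\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\fK{\mathfrak{K}}
\def\fA{\mathfrak{A}}
\def\fE{\mathfrak{E}}
\def\fg{\mathfrak{g}}

\begin{document}
\title[Time asymptotics in time-periodic potentials]{A short proof of the time asymptotics in compactly supported time-periodic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Costin, Costin and Lebowitz on the large time behavior and ionization of a quantum particle in $\RR^d$, $d=1,2,3$, in a compactly supported time-periodic potential of any size. Summed over periods, Duhamel's formula becomes a Fredholm equation with an explicit kernel, and the theorem follows by moving a contour of finite length.

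We show by examples that two assertions in the original statement are false: there may be infinitely many exponentials, and for $d=2$ there are logarithms. We prove the corrected expansion, with error $O(e^{-Lt})$ for arbitrarily large $L$. We do not estimate the Borel transform at infinity. We also shorten the proof that a harmonically driven square well ionizes.

\bigskip
\noindent{\bf Keywords:} Ionization, Floquet theory, resonances, Zak transform, Borel transform.
\end{abstract}
\maketitle

\section{Introduction}

Let $\psi(x,t)$, $x\in\RR^d$, $d=1,2,3$, solve
\begin{equation}\label{schr}
i\partial_t\psi=\big(-\Delta+W(x,t)\big)\psi,\qquad \psi(\cdot,0)=\psi_0\in L^2(\RR^d).
\end{equation}
The potential $W=V(x)+\Omega(x,t)$ is real and bounded, has period $T=2\pi/\omega$ in $t$, and vanishes for $x$ outside a compact set $D$. We write $f_n=T^{-1}\int_0^Te^{-in\omega t}f(t)\,dt$ for the Fourier coefficients of a periodic function and assume, as in \cite{CCL}, that
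\begin{equation}\label{four}
\sup_{n,x}n^2|W_n(x)|<\infty .
\end{equation}
This is needed only for the estimates of Fourier coefficients in Appendix~\ref{AF}.

Fix any ball $B\supset D$ and let $\|\cdot\|$ be the norm of $L^2(B)$. Unless stated otherwise, $\psi_0$ is supported in $B$. \emph{Complete ionization} means that $\|\psi(t)\|\to0$ as $t\to\infty$ for every $B$.

\subsection{Nature of the results}\label{nature}
The main result of \cite{CCL} is its Theorem 12, together with its Theorem 7 and Proposition 10 (arXiv numbering). It expands $\psi$ in exponentials and in series in $t^{-1/2}$, with periodic coefficients. Under a spectral condition {\bf(A)}, recalled in \S\ref{condA}, the exponentials decay, the series start at $t^{-3/2}$, and ionization is complete. Without {\bf(A)} there may also be a localized quasiperiodic part and a term of order $t^{-1/2}$.

Theorems~\ref{T1} and~\ref{T2} below prove this, with three necessary corrections.
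\begin{enumerate}
\item[(a)] Proposition 10 of \cite{CCL} asserts an exact formula with finitely many exponentials. This is false (Appendix~\ref{AP}). Finitely many suffice for each accuracy $O(e^{-Lt})$.
\item[(b)] For $d=2$ the branch points are logarithmic. The decay under {\bf(A)} is $t^{-1}\log^{-2}t$, and this is sharp (Appendix~\ref{AL}).
\item[(c)] The $O(|n|^{-3/2})$ bound on the Laplace transform in Theorem 7 of \cite{CCL} requires subtracting the leading term $\psi_0/p$.
\end{enumerate}

One further assertion of \cite{CCL} is neither proved nor refuted here. For $d=1,3$ we show that the Borel transform converges and continues meromorphically along all of $\RR^+$, and that its Laplace integral over $[0,L]$ gives the dispersive part of $\psi$ up to $O(e^{-Lt})$. Borel summability in the strict sense, $L=\infty$, also requires an exponential bound at infinity, which we do not prove. The sketch in \cite{CCL} rests on a uniform bound for the Green function as $p\to-\infty$. That bound fails, since the continued kernel grows like $e^{c|x|\sqrt{|p|}}$. For a related model, the exponential bound is stated as open in \cite{CLS}.

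\subsection{Strategy of the approach}
We stay in the time variable. Restricted to $B$, the free propagator is a bounded function of $t$ with compact values, so convolution with it is compact. It is also an explicit Laplace transform, so its sum over periods is a geometric series, which displays the branch point. Unitarity bounds the order of the poles on the imaginary axis. Finally, the inversion contour has finite length, so the time asymptotics need neither high energy resolvent estimates nor smoothness of $\psi_0$. The argument occupies \S\ref{S2} and \S\ref{S3}. Section~\ref{S4} verifies {\bf(A)} for the example of \cite{CCL}.

\section{Discrete Laplace transform, link with Floquet theory}\label{S2}

Let $g(t)$, $t\ge0$, be $e^{it\Delta}$ compressed to $L^2(B)$. Then $\|g(t)\|\le1$, and for $t>0$ its kernel is $(4\pi it)^{-d/2}e^{i|x-y|^2/4t}$. On $B$, Duhamel's formula reads
\begin{equation}\label{duh}
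\psi(t)=g(t)\psi_0-i\int_0^tg(\tau)(W\psi)(t-\tau)\,d\tau .
\end{equation}
Extend $\psi$ and $g$ by zero to $t<0$. For $\Re p>0$ put
\[
\Psi(p,t)=T\sum_{n\in\ZZ}e^{-p(t+nT)}\psi(t+nT),\qquad
G(p,t)=T\sum_{n\in\ZZ}e^{-p(t+nT)}g(t+nT).
\]
These are $T$-periodic in $t$, and their Fourier coefficients are the ordinary Laplace transforms $\hat\psi(p+in\omega)$ and $\hat g(p+in\omega)$. The function $e^{pt}\Psi(p,t)$ has period $i\omega$ in $p$, and termwise integration gives
\begin{equation}\label{inv}
\psi(t)=\frac1{2\pi i}\int_{p_0}^{p_0+i\omega}e^{pt}\Psi(p,t)\,dp,\qquad \Re p_0>0 .
\end{equation}

Let $X=C([0,T];L^2(B))$ with the sup norm, its elements being extended periodically from $[0,T)$. Write $(k*f)(t)=T^{-1}\int_0^Tk(\tau)f(t-\tau)\,d\tau$. The transform commutes with multiplication by $W$. It turns the convolution in (\ref{duh}) into $*$, as one sees on Fourier coefficients. Hence, in $X$,
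\begin{equation}\label{main}
\big(I-\fK(p)\big)\Psi(p)=G(p)\psi_0,\qquad \fK(p)f:=-i\,G(p)*(Wf).
\end{equation}

\subsection{Connection with Floquet theory}
Let $U(t)$ be the unitary propagator of (\ref{schr}) from time $0$ to time $t$. For $0\le t<T$, $\Psi(p,t)$ is the restriction to $B$ of $Te^{-pt}U(t)(1-e^{-pT}U(T))^{-1}\psi_0$. Let $\Pi_\sigma$ be the orthogonal projection on $\ker(U(T)-e^{i\sigma T})$, $\sigma\in\RR$. The spectral theorem gives, on $B$,
\begin{equation}\label{unit}
\|\Psi(p)\|_X\le\Big(T+\frac1{\Re p}\Big)\|\psi_0\|,\qquad
\lim_{\epsilon\downarrow0}\epsilon\Psi(i\sigma+\epsilon,t)=e^{-i\sigma t}U(t)\Pi_\sigma\psi_0 .
\end{equation}

The transform $\Psi$ is known as the Zak, or Fourier--Bloch--Gelfand, transform. Vainberg \cite{Va} used it for time-periodic hyperbolic problems. The work closest to ours is that of Costin, Lebowitz and Stucchio \cite{CLS}. They applied the transform and the Fredholm alternative to the scalar Duhamel equation of a one-dimensional $\delta$ potential in a dipole field, and we follow their scheme. In \cite{CCJL} the transform of a kernel $(t-s)^{-1/2}$ is continued by an integral representation similar to the one in Lemma~\ref{L1}. Our contribution to this scheme is the operator-valued form of Lemmas~\ref{L1} and~\ref{L2}, which treats all bounded compactly supported potentials and all three dimensions together.

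Galtbayar, Jensen and Yajima \cite{GJY} obtained the expansion in $t^{-1/2}$ for decaying potentials in $\RR^3$. For time-independent potentials, Costin and Huang \cite{CH} proved Borel summability, with infinitely many exponentials, for $d=1$, and Murata \cite{Mu} found the rate $t^{-1}\log^{-2}t$ for $d=2$.

\section{Compactness, analyticity and time asymptotics}\label{S3}

\subsection{The kernel}
Let $\Sigma=\{p:|\Im p|<\omega\}$, and let $\ell(p)=p^{-1/2},\ \log p,\ p^{1/2}$ for $d=1,2,3$ respectively. In each case $p\,\ell(p)\to0$ as $p\to0$ with bounded argument.

\begin{Lemma}\label{L1}
For $p\in\Sigma$, $\Re p>0$ and $0\le t<T$,
\begin{equation}\label{dec}
G(p,t)=a(p,t)+\ell(p)E(p).
\end{equation}
Here $a$ is analytic in $p\in\Sigma$, uniformly in $t$. It is strongly continuous in $t\in[0,T]$, and compact and norm continuous for $t>0$. The operator $E(p)$ is compact and entire, and the kernel of $E(0)$ is a constant $e_0\neq0$.
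\end{Lemma}

\begin{proof}
Expanding the exponential in the kernel of $g$ gives
\[
g(t)=\int_0^\infty e^{-st}s^{d/2-1}\rho(s)\,ds,\qquad
\rho(s;x,y)=(4\pi i)^{-d/2}\sum_{m\ge0}\frac{(is|x-y|^2/4)^m}{m!\,\Gamma(m+d/2)} .
\]
The function $\rho$ is entire with Hilbert--Schmidt values, of norm at most $Ce^{C\sqrt{|s|}}$. Summing the geometric series over $n\ge1$, we get
\[
G(p,t)=Te^{-pt}g(t)+\int_0^\infty\phi(p+s,t)\,s^{d/2-1}\rho(s)\,ds,\qquad
\phi(q,t)=\frac{Te^{-qt}}{e^{qT}-1}.
\]
Fix $L>0$ and consider $p\in\Sigma$ with $\Re p>-L$. The integral over $s>L$ is analytic there. Since $\phi(q,t)-1/q$ is analytic in $\Sigma$, replacing $\phi(p+s,t)\rho(s)$ by $\rho(-p)/(p+s)$ on $[0,L]$ changes $G$ by an analytic function. Finally
\[
\int_0^L\frac{s^{d/2-1}}{p+s}\,ds-c_d\,\ell(p),\qquad (c_1,c_2,c_3)=(\pi,-1,-\pi),
\]
is analytic for $\Re p>-L$. As $L$ is arbitrary, (\ref{dec}) holds with $E(p)=c_d\,\rho(-p)$.
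\end{proof}

Accordingly $\fK(p)=\fA(p)+\ell(p)\fE(p)$, with $\fA$ and $\fE$ analytic in $\Sigma$. With the notation $\langle f\rangle=\int_Bf_0\,dx$, the function $\fE(0)f$ is the constant $-ie_0\langle Wf\rangle$.

\subsection{Compactness and uniqueness}
\begin{Lemma}\label{L2}
$\fA(p)$ and $\fE(p)$ are norm limits of finite rank operators on $X$. For $\Re p>0$ we have $\|\fK(p)\|\le\|W\|_\infty/\Re p$.
\end{Lemma}

\begin{proof}
The map $f\mapsto k*(Wf)$ has norm at most $\|W\|_\infty T^{-1}\int_0^T\|k(t)\|\,dt$. An integrable $k$ with compact values is an $L^1$ limit of trigonometric polynomials with finite rank coefficients, and for these the map has finite rank. For $k=G(p)$ we have $T^{-1}\int_0^T\|k\|\,dt\le\int_0^\infty e^{-t\Re p}\,dt$.
\end{proof}

By the analytic Fredholm theorem \cite{St}, if $\fK$ is an analytic family of compact operators on a Banach space, over a connected domain, and $I-\fK$ is invertible at one point, then $(I-\fK)^{-1}$ is meromorphic. Thus (\ref{main}) continues $\Psi$ meromorphically to the universal cover $\tilde\Sigma$ of $\Sigma\setminus\{0\}$.

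\subsection{Condition {\bf(A)}}\label{condA}
For $\sigma\in[0,\omega)$ let $\fg_n$ be convolution with the Green function $(-\Delta+\sigma+n\omega-i0)^{-1}$. Since $\hat g(p)$ is the compression of $-i(-\Delta-ip)^{-1}$, the equation $v=\fK(i\sigma)v$ is the system
\begin{equation}\label{hom}
v_n=-\fg_n(Wv)_n,\qquad n\in\ZZ .
\end{equation}
For $d\le2$ and $\sigma=n=0$ the Green function is infinite. That equation is then read as
\[
v_0=c-\fg_0(Wv)_0,\qquad\langle Wv\rangle=0,
\]
where $c$ is a constant and $\fg_0$ is convolution with the real fundamental solution of $-\Delta$. This says that $v_0$ is bounded at infinity. In this case the system states that $v-\fA(0)v$ is constant and $\langle Wv\rangle=0$.

\smallskip
\noindent{\bf(A)} \emph{For every $\sigma\in[0,\omega)$, the only solution $v\in X$ of (\ref{hom}) is $v=0$.}
\smallskip

The condition does not depend on $B$. Solutions in $X$ satisfy $\|v_n\|=O(n^{-2})$ by Appendix~\ref{AF}, so they belong to the sequence space used in \cite{CCL}. Hence {\bf(A)} follows from the condition of the same name there. (For $d=2$, \cite{CCL} leaves the case $\sigma=0$ undefined.)

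\subsection{Analytic structure of $\hat\psi$}
\begin{Lemma}\label{L3}
Let $r=0$ if (\ref{hom}) has no nonzero solution for $\sigma=0$, and $r=1$ otherwise. For small $p$ with $|\arg p|\le\pi$,
\begin{align}
\Psi(p)&=\sum_{m\ge-2r}\Psi^{(m)}p^{m/2} &&(d=1,3),\label{odd}\\
\Psi(p)&=p^{-r}\big(Q(\log p)+O(|p|^{1/2})\big)&&(d=2).\label{even}
\end{align}
The series converges in $X$, and $Q$ is an $X$-valued rational function, bounded at infinity.
\end{Lemma}

\begin{proof}
We first show that $\Psi(p)=O(p^{-r})$ as $p\downarrow0$. For $r=1$ this is (\ref{unit}). Suppose that $\|\Psi(p_k)\|_X\to\infty$ for some $p_k\downarrow0$, and put $v^k=\Psi(p_k)/\|\Psi(p_k)\|_X$. By (\ref{main}) and (\ref{dec}),
\[
v^k=\fA(0)v^k+c_k+o(1),\qquad c_k=e_0\,\ell(p_k)\big(o(1)-i\langle Wv^k\rangle\big).
\]
The constants $c_k$ are bounded because all other terms are. By compactness a subsequence of $v^k$ converges to some $v\ne0$ with $v=\fA(0)v+c$. If $d=3$, then $\ell\to0$ and $c=0$. If $d\le2$, then $|\ell|\to\infty$ and $\langle Wv\rangle=0$. So $v$ solves (\ref{hom}), and $r=1$.

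Next choose $\mathfrak F$ of finite rank with $\|\fA(0)-\mathfrak F\|<1/2$, and write
\[
\fK=\mathfrak S+\big(\mathfrak F+\ell\,\fE(0)\big),\qquad
\mathfrak S=\fA(p)-\mathfrak F+p\ell\,\frac{\fE(p)-\fE(0)}p .
\]
As a function of the two variables $(p,p\ell)$, $(I-\mathfrak S)^{-1}$ is analytic near $(0,0)$. The range of $\mathfrak F+\ell\,\fE(0)$ lies in a fixed finite-dimensional space, and (\ref{main}) is a linear system for the element $(I-\mathfrak S)\Psi-G\psi_0$ of that space. Cramer's rule gives $\Psi=\mathcal N/\mathcal D$, where $\mathcal N$ and the scalar $\mathcal D$ are polynomials in $\ell$ with coefficients analytic in $(p,p\ell)$. Also $\mathcal D\not\equiv0$, since it vanishes only where $I-\fK$ is not invertible.

For $d=1,3$ it follows that $\Psi$ is meromorphic in $p^{1/2}$ at $0$, and the bound $O(p^{-r})$ gives (\ref{odd}).

For $d=2$, expand $\mathcal N$ and $\mathcal D$ in powers of $p$, with coefficients polynomial in $\ell$. Keep the first nonzero term of each; the remainders are smaller by a factor $O(|p||\ell|^C)$. Unless $\Psi\equiv0$, we obtain $\Psi=p^m(Q(\ell)+O(|p|^{1/2}))$ with $m\in\ZZ$ and $Q\ne0$ rational. The bound $O(p^{-r})$ forces either $m=-r$ with $Q$ bounded at infinity, or $m>-r$. In the second case (\ref{even}) holds with $Q=0$.
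\end{proof}

\begin{Theorem}\label{T1}
(i) $\Psi(p)$, and with it every $\hat\psi(p+in\omega)$, is meromorphic on $\tilde\Sigma$ and behaves at $0$ as in Lemma~\ref{L3}. The poles with $\arg p=\pm\pi/2$ are simple.

(ii) If {\bf(A)} holds, then for some $\epsilon>0$ the function $\hat\psi$ is analytic in $\{\Re p>-\epsilon\}$ cut along the half-lines $in\omega+(-\infty,0]$. For $d=1,3$,
\[
\hat\psi(p+in\omega)=A_n(p)+p^{1/2}B_n(p),
\]
with $A_n,B_n$ analytic in a disk about $0$ independent of $n$. If also $\psi_0\in H^2(\RR^d)$, then uniformly in that disk, for $n\ne0$,
\begin{equation}\label{AB}
\Big\|A_n(p)-\frac{\psi_0}{p+in\omega}\Big\|+\|B_n(p)\|\le C|n|^{-3/2}.
\end{equation}
\end{Theorem}

\begin{proof}
In (i) only the order of the poles remains, and it follows from (\ref{unit}). Under {\bf(A)} the Fredholm alternative excludes poles at $i\sigma$ for $0<\sigma<\omega$, hence by periodicity for $-\omega<\sigma<0$, and Lemma~\ref{L3} holds with $r=0$. Compactness of the segment $i[-\omega/2,\omega/2]$ gives $\epsilon$. The functions $A_n$ and $p^{1/2}B_n$ are the Fourier coefficients of the even and odd parts of (\ref{odd}). The estimate (\ref{AB}) is checked in Appendix~\ref{AF}.
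\end{proof}

\subsection{Asymptotic expansion of $\psi$}
The jump of $\Psi$ across the cut,
\[
F(s,t)=\frac1{2\pi i}\Big(\Psi(se^{-i\pi},t)-\Psi(se^{i\pi},t)\Big)=\sum_{j\in\ZZ}F_j(s)e^{ij\omega t},
\]
is meromorphic in a neighborhood of $(0,\infty)$. Integrals in $s$ pass just above any poles of $\Psi(se^{\pm i\pi})$.

\begin{Theorem}\label{T2}
For every $L>0$ outside a discrete set there are finitely many $\Gamma_k$ with $0\le\Re\Gamma_k<L$, polynomials $P_k$ and periodic functions $\Phi_k\in X$ such that, in $L^2(B)$ and for all $t\ge0$,
\begin{equation}\label{trans}
\psi(t)=\sum_{j\in\ZZ}e^{ij\omega t}h_j(t)+\sum_{k=1}^NP_k(t)e^{-\Gamma_kt}\Phi_k(t)+O(e^{-Lt}),
\end{equation}
where $h_j(t)=\int_0^Le^{-st}F_j(s)\,ds$. The series in $j$ converges absolutely, and its sum tends to $0$ as $t\to\infty$. For $d=1,3$,
\begin{equation}\label{ser}
h_j(t)\sim\sum_{k\ge k_0,\ k\ \mathrm{odd}}h_{kj}\,t^{-k/2},\qquad k_0\ge1,
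\end{equation}
and the Borel transform of this series converges near $s=0$ to $F_j(s)$.

(i) Suppose {\bf(A)} holds. Then $\Re\Gamma_k>0$ for all $k$. For $d=1,3$ we have $k_0\ge3$ and $\|\psi(t)\|=O(t^{-3/2})$. For $d=2$ we have $\|\psi(t)\|=O(t^{-1}\log^{-2}t)$. Complete ionization occurs for every $\psi_0\in L^2(\RR^d)$.

(ii) In general, the terms with $\Re\Gamma_k=0$ have constant $P_k$. They add up to the restriction to $B$ of a finite sum $\sum_\sigma U(t)\Pi_\sigma\psi_0$, which is quasiperiodic with values in $L^2(\RR^d)$. The value $k_0=1$ can occur only if {\bf(A)} fails at $\sigma=0$.
\end{Theorem}

\begin{proof}
For $d=1,3$, (\ref{odd}) gives the convergent series
\begin{equation}\label{Fodd}
F(s)=-\frac1\pi\sum_{m\ge1-2r,\ m\ \mathrm{odd}}\sin(\pi m/2)\,\Psi^{(m)}s^{m/2}.
\end{equation}
For $d=2$, (\ref{even}) and $Q'(\ell)=O(\ell^{-2})$ give
\begin{equation}\label{Feven}
F(s)=O(s^{-r}\log^{-2}s).
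\end{equation}
In all cases $F$ is integrable at $0$.

Choose $\theta\in(-\omega,0)$ so that no pole lies on $\Im p=\theta$. Consider the rectangle
\[
-L\le\Re p\le1,\qquad\theta\le\Im p\le\theta+\omega,
\]
slit along $[-L,0]$. By Lemma~\ref{L3} poles do not accumulate at $0$, so the rectangle contains finitely many. We take $L$ so that none is on the left side, and bend the slit slightly around those on its edges.

The right side of the rectangle is the contour in (\ref{inv}). Apply the residue theorem.
\begin{itemize}
\item The horizontal sides cancel, since $e^{pt}\Psi$ has period $i\omega$.
\item The left side contributes $O(e^{-Lt})$, since $\Psi$ is periodic in $t$.
\item The two edges of the slit contribute $\int_0^Le^{-st}F(s,t)\,ds$.
\item A shrinking circle about $0$ contributes $\lim_{p\to0}p\Psi(p,t)$, which exists by Lemma~\ref{L3}. This is a term with $\Gamma_k=0$.
\item A pole at $p=-\Gamma_k$ contributes finitely many terms $t^me^{-\Gamma_kt}\Phi(t)$ with $\Phi\in X$.
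\end{itemize}
This is (\ref{trans}), with repetitions allowed among the $\Gamma_k$. The series in $j$ converges absolutely by (\ref{Fj}), and its sum tends to $0$ by dominated convergence. Watson's lemma applied to (\ref{Fodd}) gives (\ref{ser}), with $k=m+2\ge3-2r$, and identifies $F_j$ as the Borel transform.

The poles on the imaginary axis are simple. By (\ref{unit}), the contribution of each point $i\sigma$, including $0$, is $U(t)\Pi_\sigma\psi_0$. This is $e^{i\sigma t}$ times a periodic function with values in $L^2(\RR^d)$, which proves (ii).

Under {\bf(A)} we have $r=0$ and there are no such contributions. The decay rates then follow from (\ref{Fodd}) and (\ref{Feven}). Since $B$ is arbitrary, compactly supported data are dense and $U(t)$ is unitary, every $\psi_0\in L^2(\RR^d)$ is ionized.
\end{proof}

\section{Ionization condition and an example}\label{S4}

In this section $\RR^d\setminus D$ has no bounded component. We reprove Propositions 14 and 9 of \cite{CCL}. A solution of (\ref{hom}) is extended to $\RR^d$ by the right side of (\ref{hom}). Then $v_n\in H^2_{\rm loc}$ and
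\begin{equation}\label{pde}
(-\Delta+\sigma+n\omega)v_n=-(Wv)_n .
\end{equation}
The Fourier transform in $x$ is written $\check f$.

\begin{Proposition}\label{P6}
If $v$ solves (\ref{hom}), then $v_n=0$ outside $D$ for all $n<0$.
\end{Proposition}

\begin{proof}
Let $f=Wv$. By Parseval's identity $\sum_n\int v_n\overline{f_n}\,dx$ is real. The terms with $n\ge0$ are real, since then $\fg_n$ has a real symmetric kernel, and the constant $c$, if present, is multiplied by $\overline{\langle f\rangle}=0$. For $n<0$ the imaginary part is
\[
-\pi(2\pi)^{-d}\int\delta(|\xi|^2+\sigma+n\omega)\,|\check f_n(\xi)|^2\,d\xi\le0 .
\]
So $\check f_n$ vanishes on this sphere; that is, $v_n$ has zero far field. By Rellich's lemma \cite{CK}, an outgoing solution of the Helmholtz equation with zero far field vanishes near infinity (for $d=1$ this is immediate). As $v_n$ is real analytic outside $D$, it vanishes there.
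\end{proof}

\begin{Proposition}\label{P7}
Condition {\bf(A)} holds for $W=(V_D+2\Omega_D\sin\omega t)\chi_D(x)$, where $D$ has positive measure, $V_D$ and $\Omega_D$ are real, and $\Omega_D\ne0$.
\end{Proposition}

\begin{proof}
Let $v$ solve (\ref{hom}). For $n\le-2$, Proposition~\ref{P6} lets us drop $\chi_D$ from (\ref{pde}), so
\[
(|\xi|^2+\sigma+n\omega+V_D)\check v_n+i\Omega_D(\check v_{n+1}-\check v_{n-1})=0 .
\]
Fix $N\le-1$. Let $J$ be the self-adjoint Jacobi matrix on $l^2(\{n<N\})$ given by
\[
(Jz)_n=-(\sigma+n\omega+V_D)z_n-i\Omega_D(z_{n+1}-z_{n-1}),\qquad z_N:=0 .
\]
For real $\xi$ the vector $z=(\check v_n(\xi))_{n<N}$ is in $l^2$ and satisfies
\begin{equation}\label{jac}
(J-|\xi|^2)z=i\Omega_D\,\check v_N(\xi)\,\delta_{N-1}.
\end{equation}
Comparison with the diagonal shows that $J$ has eigenvalues $m\omega+O(1)$, $m=1,2,\dots$. By the recurrence, no eigenvector vanishes at the index $N-1$; in particular the eigenvalues are simple. Pairing (\ref{jac}) with an eigenvector shows that $\check v_N(\xi)=0$ whenever $|\xi|^2$ is an eigenvalue.

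On any line through $0$, therefore, $\check v_N$ is an entire function of exponential type with at least $cR^2$ zeros in $[-R,R]$ for large $R$. By Jensen's formula it vanishes. Thus $v_n=0$ for all $n<0$.

If $v_{n-1}$ and $v_n$ vanish a.e.\ on $D$, then so does $\Delta v_n$, because $v_n\in H^2_{\rm loc}$. By (\ref{pde}) so does $v_{n+1}$. Hence $v=0$ on $D$ and $Wv=0$. Now (\ref{hom}) makes $v$ constant, so $v=0$.
\end{proof}

The zero count is the idea of \cite{CCL}; the matrix $J$ replaces the generating function and the monodromy analysis used there. Bal \cite{Bal} uses vanishing on spheres of radius about $\sqrt m$ in the same way for kicked systems.

\section{Appendixes}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Decay of Fourier coefficients}\label{AF}
Let $\epsilon_n\to0$ and $\nu\in\{1,2\}$. Suppose that $f\in X$ satisfies $\|f_n\|\le C_0|n|^{-\nu}+\epsilon_n\|(Wf)_n\|$ for $n\neq0$. Then
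\begin{equation}\label{boot}
\|f_n\|+\|(Wf)_n\|\le C(C_0+\|f\|_X)(1+|n|)^{-\nu}.
\end{equation}
Indeed, put $w_n=(1+|n|)^{-\nu}+\delta$ and $S=\sup_n\|f_n\|/w_n<\infty$. By (\ref{four}), $\|(Wf)_n\|\le C_1Sw_n$ with $C_1$ independent of $\delta>0$. Only finitely many $n$ have $C_1\epsilon_n>1/2$, so $S\le C(C_0+\|f\|_X)+S/2$. Now let $\delta\to0$.

For $n\ne0$ the term $\ell E$ does not contribute to the $n$th coefficient of $G$, and (\ref{main}) gives
\begin{equation}\label{coef}
\Psi_n=a_n(p)\big(\psi_0-i(W\Psi)_n\big).
\end{equation}
Here $a_n(p)=\hat g(p+in\omega)$ is analytic in $\Sigma$. By the Riemann--Lebesgue lemma $\|a_n(p)\|\to0$, locally uniformly in $p$. Subtracting (\ref{coef}) on the two edges of the cut gives $F_n=-ia_n(-s)(WF)_n$. So (\ref{boot}) applies with $C_0=0$, $\nu=2$, and uniformly on the path of integration
\begin{equation}\label{Fj}
\|F_n(s)\|\le o(n^{-2})\,\|F(s)\|_X .
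\end{equation}
The same argument applies to $B_n$ and to solutions of (\ref{hom}).

For the finer estimates we use $\|a_n(p)\|=O(|n|^{-1/2})$ for $d=1,3$, locally uniformly in $p$. This is read off the kernel for $d=1$. For $d=3$ it is the bound $C|k|^{-1}e^{C\max(0,-\Im k)}$ on the cut-off, analytically continued resolvent $(-\Delta-k^2)^{-1}$ \cite[Theorem 3.1]{DZ}. For $d=2$, Schur's test and the bound $K_0(z)=O(|z|^{-1/2})$ for $\Re z\ge-C$ give $O(|n|^{-1/4})$.

If $\psi_0\in H^2$, then
\[
a_n\psi_0=\frac{\psi_0+ia_n\Delta\psi_0}{p+in\omega}.
\]
Under {\bf(A)}, (\ref{boot}) with $\nu=1$ gives $(W\Psi)_n=O(1/|n|)$ for small $p^{1/2}$. Then (\ref{coef}) gives $\Psi_n=\psi_0/(p+in\omega)+O(|n|^{-3/2})$, and (\ref{AB}) follows.

If $W$ is a trigonometric polynomial of degree $M$, then $\|F_n\|\le C|n|^{-1/4}\max_{|k-n|\le M}\|F_k\|$. Iterating this $\lfloor|n|/2M\rfloor$ times improves $o(n^{-2})$ in (\ref{Fj}) to the factorial decay $O(|n|^{-c|n|})$.

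\subsection{Infinitely many exponentials}\label{AP}
Proposition 10 and Remark 11 of \cite{CCL} assert (\ref{trans}) with $L=\infty$, finite $N$, no remainder, and $\|F_j(s)\|\le f_je^{Cs}$ with $\sum f_j<\infty$. Take the Laplace transform of such a formula over $[t_0,\infty)$, $t_0>C$; the transform over $[0,t_0]$ is entire. It follows that off the cuts $in\omega+(-\infty,0]$ the poles of $\hat\psi$ lie in the sets $-\Gamma_k+i\omega\ZZ$, so their real parts are bounded. The next result contradicts this.

\begin{Proposition}\label{P8}
Let $d=1$ or $3$, $\omega=4\pi^2$ and $W=\chi_{\{|x|\le1\}}+2\mu\cos(\omega t)\chi_{\{|x|\le1/2\}}$ with $\mu>0$ small. For some compactly supported $\psi_0\in C^4$, $\hat\psi$ has poles off the cuts with real parts tending to $-\infty$.
\end{Proposition}

\begin{proof}
Odd solutions ($d=1$), and radial solutions multiplied by $|x|$ ($d=3$), satisfy a Dirichlet problem on the half-line. We work there, on $I=[0,\frac12]$, first with $\psi_0=\chi_I$.

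\emph{The case $\mu=0$.} Let $\lambda=ip$ be large with $\Im\lambda<0$. Put $k^2=\lambda$, with either root, and $q^2=\lambda-1$ with $q\sim k$. On $[0,1]$ the solution that continues as a multiple of $e^{ikx}$ is $e^{iqx}-\varrho e^{-iqx}$, where
\[
\varrho=\frac{e^{2iq}}{(q+k)^2}=e^{2i\zeta},\qquad\zeta=q+i\log(q+k).
\]
Hence the resolvent $R$ has on $I\times I$ the kernel
\[
q^{-1}\sin(qx_<)\,e^{\mp iqx_>}+\gamma\sin qx\,\sin qy,
\]
where $x_<$ and $x_>$ are the smaller and the larger of $x,y$. For $\Im q<0$ we take the upper sign and $\gamma=2i/(q(1-\varrho))$. For $\Im q>0$ we take the lower sign and $\gamma=2i\varrho/(q(1-\varrho))$. The first term is bounded by $1/|q|$.

The poles $\lambda_m$ are given by $\zeta=\pi m$, that is, $q=\pi m-i\log(2\pi m)+o(1)$, $m\to+\infty$; this family is also studied in \cite{CH}. Since $d\lambda/d\zeta=2qk/(k+i)$ and $d^2\lambda/d\zeta^2\to2$,
\[
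\Im(\lambda_{m+1}-\lambda_m)\to-\infty,\qquad
\lambda_{m+1}-2\lambda_m+\lambda_{m-1}\to2\pi^2=\omega/2 .
\]
So $\operatorname{dist}(\Re\lambda_m,\omega\ZZ)>2$ for infinitely many $m$. Fix such a large $m$. The disk $|\lambda-\lambda_m|\le1$ avoids the cuts. Let $\lambda$ be on its boundary, and let a subscript $n$ denote evaluation at $\lambda+n\omega$. Constants below do not depend on $m$ or $n$.

Each $\lambda+n\omega$ is at distance at least $1$ from all poles, so $|q_n||1-\varrho_n|\ge c$. Put $b_n=e^{|\Im q_n|/2}$. If $\Im q_n<0$, then $b_n^2/|q_n|\sim2|\varrho_n|^{1/2}$. If $\Im q_n>0$, then $|\varrho_n|\le b_n^{-4}|q_n|^{-2}$. In both cases
\begin{equation}\label{gam}
|\gamma_n|\big(1+b_n^2/|q_n|\big)\le C .
\end{equation}

\emph{Uniform bounds.} Let $s_n=\sin q_nx$, so that $|s_n|\le b_n$ on $I$. Since $q_{n+1}^2-q_n^2=\omega$, the number $q_{n+1}$ is close to $q_n$ or to $-q_n$. Therefore $b_{n+1}\asymp b_n$ and
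\[
\Big|\int_Is_n\Big|\le\frac{2b_n}{|q_n|},\qquad
\Big|\int_Is_ns_{n\pm1}\Big|\le C\Big(1+\frac{b_n^2}{|q_n|}\Big).
\]
For bounded functions on $I$ define
\[
|f|_n=\inf\big\{b_n|\alpha|+|q_n|\sup|h|:\ f=\alpha s_n+h\big\}\ \ge\ \sup|f| .
\]
The formula for the kernel gives $|R_nf|_n\le\int_I|f|+b_n|\gamma_n|\,|\int_Is_nf|$. With (\ref{gam}) we obtain
\[
|R_n\chi_I|_n\le C,\qquad |R_nf|_n\le C|f|_{n\pm1}.
\]

\emph{The poles persist.} Let $y_n$ be the continued $\hat\psi$ at $\lambda+n\omega$, restricted to $I$. Away from poles,
\[
y_n=-R_n\big(i\chi_I+\mu(y_{n-1}+y_{n+1})\big).
\]
The number $S=\sup_n|y_n|_n$ is finite, because the $y_n$ are bounded in $L^2$ and $b_n^2\gamma_n\to0$ as $|n|\to\infty$. Thus $S\le C+C\mu S$. For small $\mu$ this bounds $S$, and so $\sup_I|y_0+iR_0\chi_I|\le C\mu$ on the circle.

If $y_0$ had no pole in the closed disk, integration over the circle would bound the residue of $R_0\chi_I$ at $\lambda_m$ by $C\mu$. But this residue is
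\[
(-2+o(1))\,\frac{1-\cos(q/2)}q\,\sin qx ,
\]
and at $x=\frac12$ its modulus tends to $1$, since $e^{|\Im q|}\sim2|q|$. So for small $\mu$ each of our disks contains a pole.

\emph{Smooth data.} At each of these poles the operator $\psi_0\mapsto\hat\psi$ has a nonzero bounded Laurent coefficient of negative order. Its kernel meets the Banach space of $C^4$ functions supported in $\overline B$ in a proper closed subspace. By Baire's theorem some $\psi_0$ lies in none of these subspaces.
\end{proof}

Tilting the cuts slightly, as \cite{CCL} allows, does not change the conclusion. The estimates hold for both roots $k$, and one replaces $\Re\lambda_m$ by $\Re\lambda_m+\tau\Im\lambda_m$ with $\tau$ small.

\subsection{Logarithms for $d=2$}\label{AL}
Let $W=\epsilon(1+\sin\omega t)\chi_D$, with $D$ a disk and $\epsilon>0$ small, and let $\int\psi_0\ne0$. By Proposition~\ref{P7}, {\bf(A)} holds, so $\Psi$ is bounded near $0$. Since $\|\fA(0)\|=O(\epsilon)$, we can define
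\[
f=(I-\fA(0))^{-1}a(0)\psi_0,\qquad w=(I-\fA(0))^{-1}1=1+O(\epsilon).
\]
Equation (\ref{main}) gives $\Psi=f+cw+O(p\ell)$, with $c=e_0\ell\,(\int\psi_0-i\langle W\Psi\rangle)$. Substituting the first relation in the second, we find
\[
c=\frac{\alpha}{\beta+(e_0\ell)^{-1}}+O(p\ell),\qquad
\alpha=\int\psi_0-i\langle Wf\rangle,\quad\beta=i\langle Ww\rangle .
\]
Both $\alpha=\int\psi_0+O(\epsilon)$ and $\beta=i\epsilon|D|+O(\epsilon^2)$ are nonzero. Thus in (\ref{even})
\[
Q(\ell)=Q(\infty)+Q_1\ell^{-1}+O(\ell^{-2}),\qquad Q_1=-\frac{\alpha\,w}{e_0\beta^2}\neq0 .
\]
It follows that $F(s)=(Q_1+o(1))\log^{-2}s$. By (\ref{trans}),
\[
\psi(t)=\frac{Q_1(t)+o(1)}{t\log^2t},
\]
which has no expansion in powers of $t^{-1/2}$.

\begin{thebibliography}{99}
\bibitem{Bal} G. Bal, Scattering theory and uniform-in-time convergence of splitting methods for the Schr\"odinger equation, arXiv:2611.35474.
\bibitem{CK} D. Colton and R. Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, Springer.
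\bibitem{CCJL} O. Costin, R. Costin, I. Jauslin and J. L. Lebowitz, Non-perturbative solution of the 1d Schr\"odinger equation describing photoemission from a Sommerfeld model metal by an oscillating field, arXiv:2209.07570.
\bibitem{CCL} O. Costin, R. D. Costin and J. L. Lebowitz, Time asymptotics of the Schr\"odinger wave function in time-periodic potentials, J. Stat. Phys. 116 (2004); arXiv:math-ph/0608030.
\bibitem{CH} O. Costin and M. Huang, Gamow vectors and Borel summability, arXiv:0902.0654.
\bibitem{CLS} O. Costin, J. L. Lebowitz and C. Stucchio, Ionization in a 1-dimensional dipole model, arXiv:math-ph/0609069.
\bibitem{DZ} S. Dyatlov and M. Zworski, \emph{Mathematical Theory of Scattering Resonances}, Amer. Math. Soc., 2019.
\bibitem{GJY} A. Galtbayar, A. Jensen and K. Yajima, Local time-decay of solutions to Schr\"odinger equations with time-periodic potentials, J. Stat. Phys. 116 (2004).
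\bibitem{Mu} M. Murata, Asymptotic expansions in time for solutions of Schr\"odinger-type equations, J. Funct. Anal. 49 (1982), 10--56.
\bibitem{St} S. Steinberg, Meromorphic families of compact operators, Arch. Rational Mech. Anal. 31 (1968), 372--379.
\bibitem{Va} B. R. Vainberg, Asymptotic behavior as $t\to\infty$ of solutions of exterior mixed problems that are periodic with respect to $t$, Math. Notes 47 (1990), 315--322.
\end{thebibliography}
\end{document}
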